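\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sl}{\mathbb{S}}

\begin{document}

\title[A short proof of percolation of both signs]{A short proof of percolation of both signs in a triangular-type 3D Ising model above $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T\times\Z$ be the stacked triangular lattice. Jiang and Lang proved that, for every $\beta<\beta_c$ and every sufficiently small external field, the Ising model on this graph has exactly one infinite cluster of each sign. We give a short proof of their theorem, which also shows that both signs percolate within two layers. The main step is that independent sprinkling of $+$ boxes dominates a small increase of the field. This follows from a single application of the FKG inequality and a bound on the magnetization in one finite box. Neither strong spatial mixing nor local surgery on paths is needed.
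\end{abstract}

\maketitle

\section{Introduction and main result}

In two dimensions, planarity leaves little room for both signs of the Ising model to percolate. Above the critical temperature and at zero field, all $+$clusters and all $-$clusters are finite, both on the square lattice \cite{Hig93} and on the triangular lattice \cite{BCM10}. On the square lattice, both signs do percolate once diagonal steps are allowed \cite{Hig93}.

In higher dimensions, coexistence is expected throughout the high temperature phase. Campanino and Russo \cite{CR85} established it on $\Z^3$ for small inverse temperature and small field. Aizenman, Bricmont and Lebowitz \cite{ABL87} showed that on $\Z^d$ with $d$ large it even extends into the ordered phase, and Jiang and Lang \cite{JL26} recently obtained this for all $d\geq 8$. In dimension three, the whole high temperature phase was reached by Jiang and Lang \cite{JL25}, for lattices made of triangular layers. The purpose of this paper is to give a short proof of that result.

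We realize the triangular lattice $\T$ as $\Z^2$ with edges in the directions $(1,0)$, $(0,1)$ and $(1,1)$. Thus $\T\times\Z$ has vertex set $\Z^3$, and $xy$ is an edge when $\pm(x-y)\in\{e_1,e_2,e_1+e_2,e_3\}$. Given a finite set $\Lambda\subset\Z^3$, an inverse temperature $\beta\geq0$, a field $h\in\mathbb{R}$ and boundary conditions $\eta\in\{-1,0,+1\}^{\Z^3\setminus\Lambda}$, the Ising measure on $\{-1,+1\}^\Lambda$ is
\[
P^{\eta}_{\Lambda,\beta,h}(\sigma)\propto\exp\Big[\beta\sum_{xy:\,x,y\in\Lambda}\sigma_x\sigma_y+\beta\sum_{xy:\,x\in\Lambda,\,y\notin\Lambda}\sigma_x\eta_y+h\sum_{x\in\Lambda}\sigma_x\Big],
\]
where $xy$ runs over edges. Let $\beta_c$ be the critical inverse temperature. It is classical that for $\beta<\beta_c$ and any $h$ there is only one infinite-volume Gibbs measure $P_{\beta,h}$. This measure is therefore translation invariant and tail trivial, and it is the limit of the finite-volume measures under any boundary conditions, including periodic ones; see \cite[Chapters 3 and 6]{FV17}. A $+$cluster is a connected component of the subgraph induced by $\{x:\sigma_x=+1\}$, a $+$path is a path in this subgraph, and likewise for $-$. We write
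\[
\Sl_0:=\Z^2\times\{0\},\qquad \Sl_1:=\Z^2\times\{0,1\}.
\]

\begin{theorem}\label{thm:main}
For every $\beta\in[0,\beta_c)$ there is $h_c(\beta)>0$ with the following property. If $|h|<h_c(\beta)$, then $P_{\beta,h}$ almost surely $\T\times\Z$ contains exactly one infinite $+$cluster and exactly one infinite $-$cluster. Moreover, each of them contains an infinite path lying in $\Sl_1$.
\end{theorem}

\begin{remark}
Without its last sentence, this is Theorem 1.1 of \cite{JL25}. As in that paper, monotonicity in $h$ allows one to take for $-h_c(\beta)$ the exact threshold for the existence of an infinite $+$cluster, if the last sentence is dropped.
\end{remark}

\begin{remark}
The three-dimensional triangular lattice is also covered in \cite{JL25}. The proof below applies to the Ising model on any translation invariant graph of bounded degree on $\Z^3$ that contains $\T\times\Z$. Examples are the face-centered cubic lattice and the triangulation with edge directions $\{0,1\}^3\setminus\{0\}$. One still uses only paths of $\T\times\Z$. The extra edges affect only the boundary $\partial B_m$ and the constant $q$ of Section~\ref{sec:com}. The proof does not apply to the cubic lattice, whose layers are not self-matching.
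\end{remark}

The proof consists of three statements, in which $\delta>0$ is small.
\begin{enumerate}
\item The model at field $-\delta$, with sparse independent boxes turned to $+$, dominates the model at field $+\delta$.
\item At field $+\delta$, the $+$ spins percolate in the plane $\Sl_0$.
\item A path in $\Sl_0$ can avoid a box by walking over a patch of $+$ spins in the next layer. By finite energy, such patches occur at least as often as sparse independent boxes.
\end{enumerate}
The main point is (1). We write the total magnetization as a sum of bounded local functions, each of which is \emph{negatively} correlated with every increasing function of the spins outside a box. The derivative in $h$ is then bounded by the expected number of pivotal boxes, and Russo's formula turns this number into a derivative in the sprinkling density.

Trading an auxiliary parameter against the original one is the method of Aizenman and Grimmett \cite{AG91}. The plan of enhancing the self-matching plane by a second layer is taken from \cite{JL25}, and so is the idea of comparing the covariance at a vertex with the covariances on a surrounding sphere. There, the comparison rests on ratio mixing (from \cite{Ale04} and the Ding--Song--Sun inequality \cite{DSS23}), a coupling with an extra field on the sphere, and a Gr\"onwall estimate. It is combined with local modifications that create pivotal vertices in the second layer. Lemma~\ref{lem:cov} and statement (3) replace all of these steps, namely Propositions 1--4 of \cite{JL25} and their lemmas. The device of adding a linear function of the spins so that FKG applies goes back to \cite{Leb72,New80} and also appears in \cite[Lemma 2.1]{JL25}. Condition \eqref{eq:box} below is a finite-size condition in the spirit of Dobrushin and Shlosman \cite{DS85}. For (2) we follow the decision tree argument of Duminil-Copin, Raoufi and Tassion \cite{DCRT19}, which \cite{JL25} also invokes; we write out the case we need. Statement (3) uses a standard splitting of Bernoulli variables (see, e.g., \cite{MS19}) and the fact that two paths in a two-layer slab are connected when their projections meet, as in \cite{DNS15}.

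Section~\ref{sec:com} proves (1) and Section~\ref{sec:diff} proves (2). In Section~\ref{sec:pf} we make (3) precise and deduce Theorem~\ref{thm:main}.

\section{A correlation inequality and a comparison}\label{sec:com}

From now on $\beta\in[0,\beta_c)$ is fixed and omitted from the notation. In this section we show that sprinkling compensates for a small decrease of the field.

Let $B_m:=[-m,m]^3\cap\Z^3$, and let $\partial B_m$ be the set of vertices \emph{outside} $B_m$ with a neighbor in $B_m$. Their translates by $x$ are $B_m(x)$ and $\partial B_m(x)$. We write $\langle\,\cdot\,\rangle$ for expectations, $\langle\,\cdot\,;\,\cdot\,\rangle$ for covariances, and $I_A$ for the indicator of $A$. The words increasing and decreasing are meant in the weak sense.

All derivatives are taken on the torus $V_L:=(\Z/L\Z)^3$, with the edges inherited from $\T\times\Z$. Its Ising measure is denoted by $P_{L,h}$, and $L$ is always large enough for the boxes under discussion to embed in $V_L$. For any function $g$ of the spins,
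\begin{equation}\label{eq:deriv}
\frac{d}{dh}\langle g\rangle_{L,h}=\sum_{x\in V_L}\langle\sigma_x;g\rangle_{L,h}.
\end{equation}
We use the FKG inequality and the resulting monotonicity in the field and in the boundary conditions. Since every vertex has degree $8$, both $P_{L,h}$ and $P_h$ have the finite energy property
\begin{equation}\label{eq:fe}
P(\sigma_x=s\mid\sigma_y,\ y\neq x)\geq q:=\frac{1}{1+e^{16\beta+2}},\qquad s=\pm1,\ |h|\leq1.
\end{equation}

We first recall the sharpness of the phase transition at zero field, which is due to \cite{ABF87}. The form below is the two-state case of \cite[Theorem 1.6]{DCRT19}.

\begin{proposition}[\cite{ABF87,DCRT19}]\label{prop:sharp}
There is $\lambda=\lambda(\beta)>0$ such that $\langle\sigma_0\rangle^+_{B_m,0}\leq2e^{-\lambda m}$ for all $m\geq1$.
\end{proposition}

Hence we can fix $m\geq 1$ with $2|\partial B_m|\langle\sigma_0\rangle^+_{B_m,0}<1$. By spin-flip symmetry at $h=0$ and continuity in $h$ in this finite box, we can then fix $h_0\in(0,1]$ such that
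\begin{equation}\label{eq:box}
\langle\sigma_0\rangle^+_{B_m,h}-\langle\sigma_0\rangle^-_{B_m,h}\leq\frac1{|\partial B_m|},\qquad\forall\,|h|\leq h_0.
\end{equation}

For a set $\xi$ of vertices, let $\sigma^\xi$ be the configuration that equals $+1$ on $\bigcup_{x\in\xi}B_m(x)$ and agrees with $\sigma$ elsewhere. A \emph{Bernoulli set of density $p$} contains each vertex independently with probability $p$.

\begin{proposition}\label{prop:sprinkle}
Let $p\in(0,1]$ and $\delta:=\min\{h_0,p/12\}$. If $\sigma$ has law $P_{-\delta}$ and $\xi\subset\Z^3$ is an independent Bernoulli set of density $p$, then the law of $\sigma^\xi$ stochastically dominates $P_\delta$.
\end{proposition}

This is the integrated form of the following inequality.

\begin{lemma}\label{lem:cov}
For $|h|\leq h_0$ and every increasing function $g$ on $\{-1,+1\}^{V_L}$,
\[
\sum_{x\in V_L}\langle\sigma_x;g\rangle_{L,h}\leq6\sum_{x\in V_L}\big\langle g(\sigma^{\{x\}})-g(\sigma)\big\rangle_{L,h}.
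\]
\end{lemma}

\begin{proof}
We drop the subscripts $L,h$. Put $g_x(\sigma):=g(\sigma^{\{x\}})$ and
\[
\varphi_x:=\sigma_x-\frac1{2|\partial B_m|}\sum_{y\in\partial B_m(x)}\sigma_y.
\]
By the Markov property, the conditional expectation of $\varphi_x$ given the spins outside $B_m(x)$ is
\[
\psi_x(\sigma)=\langle\sigma_x\rangle^{\sigma}_{B_m(x),h}-\frac1{2|\partial B_m|}\sum_{y\in\partial B_m(x)}\sigma_y,
\]
a function of the spins on $\partial B_m(x)$. Change one of these spins from $-1$ to $+1$. The first term grows by at most $1/|\partial B_m|$, by \eqref{eq:box} and monotonicity in the boundary conditions. The subtracted term grows by exactly $1/|\partial B_m|$. So $\psi_x$ is decreasing.

The function $g_x$ is increasing and does not depend on the spins in $B_m(x)$, so the FKG inequality gives $\langle\varphi_x;g_x\rangle=\langle\psi_x;g_x\rangle\leq0$. Since $|\varphi_x|\leq3/2$ and $g_x\geq g$, it follows that
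\[
\langle\varphi_x;g\rangle\leq\langle\varphi_x;g-g_x\rangle=\big\langle(\langle\varphi_x\rangle-\varphi_x)(g_x-g)\big\rangle\leq3\langle g_x-g\rangle.
\]
Each $y$ belongs to $\partial B_m(x)$ for exactly $|\partial B_m|$ vertices $x$, so $\sum_x\varphi_x=\frac12\sum_x\sigma_x$. Summing the last display over $x$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sprinkle}]
It suffices to compare the expectations of an increasing function $f$ of finitely many spins. Let $\mathbb{E}_s$ denote the average over a Bernoulli set $\xi\subset V_L$ of density $s$, and set
\[
F(s,h):=\mathbb{E}_s\langle f(\sigma^\xi)\rangle_{L,h}.
\]
For each fixed $\xi$, apply \eqref{eq:deriv} and Lemma~\ref{lem:cov} to $g(\sigma):=f(\sigma^\xi)$. For $|h|\leq h_0$ this gives
\[
\frac{\partial F}{\partial h}\leq6\sum_{x\in V_L}\mathbb{E}_s\big\langle f(\sigma^{\xi\cup\{x\}})-f(\sigma^{\xi})\big\rangle_{L,h}
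\leq6\sum_{x\in V_L}\mathbb{E}_s\big\langle f(\sigma^{\xi\cup\{x\}})-f(\sigma^{\xi\setminus\{x\}})\big\rangle_{L,h}
=6\,\frac{\partial F}{\partial s},
\]
where the equality is Russo's formula for the product law of $\xi$. Thus $s\mapsto F(s,\delta-s/6)$ is increasing on $[0,12\delta]$. As $F$ is also increasing in its first argument,
\[
F(0,\delta)\leq F(12\delta,-\delta)\leq F(p,-\delta).
\]
The two ends are torus expectations of the local functions $f$ and $\sigma\mapsto\mathbb{E}_pf(\sigma^\xi)$. Letting $L\to\infty$ finishes the proof.
\end{proof}

\section{A differential inequality in the plane}\label{sec:diff}

In this section we show that any positive field makes the $+$ spins percolate in a single layer.

\begin{proposition}\label{prop:plane}
For every $h\in(0,1]$,
\[
P_h(\text{there is an infinite $+$path in $\Sl_0$ starting at }0)\geq qh/14.
\]
\end{proposition}

The tool is the OSSS inequality \cite{OSSS05}, in the version for monotonic measures given by \cite[Theorem 1.1]{DCRT19}. That theorem applies to $P_{L,h}$, which is strictly positive and satisfies the FKG lattice condition, and it reads as follows. Suppose that an algorithm determines an increasing event $A$ by querying spins one at a time, each choice depending on the previous answers. Let $\rho_x$ be the probability that it queries $\sigma_x$. Then
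\begin{equation}\label{eq:osss}
P_{L,h}(A)\big(1-P_{L,h}(A)\big)\leq\frac12\sum_{x\in V_L}\rho_x\,\langle\sigma_x;I_A\rangle_{L,h}.
\end{equation}
The algorithm and the integration below are those of \cite[Lemmas 3.1 and 3.2]{DCRT19}.

Let $Q_n:=B_n\cap\Sl_0$ and $R_n:=\{x\in\Sl_0:\|x\|_\infty=n\}$. For $n\geq1$, let $A_n$ be the event that a $+$path in $Q_n$ joins $0$ to $R_n$. For $L>10n$, define
\[
\theta_0:=1,\qquad\theta_n(h):=P_{L,h}(A_n),\qquad\Theta_n:=\theta_0+\dots+\theta_{n-1}.
\]
These functions are increasing in $h$. An edge changes each coordinate by at most $1$. So, by translation invariance, a given vertex of $\Sl_0$ is joined by a $+$path in $\Sl_0$ to some vertex at $\ell^\infty$ distance at least $k$ with probability at most $\theta_k$.

\begin{lemma}\label{lem:diff}
Let $c:=q/7$. For $n\geq1$ and $L>10n$, we have $\theta_n'\geq cn\theta_n/\Theta_n$ on $[0,1]$.
\end{lemma}

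\begin{proof}
For $k\in\{1,\dots,n\}$, consider the following algorithm. Query all of $R_k$. Then, for as long as possible, query a new vertex of $Q_n$ adjacent to a vertex already found to be $+$. This determines $A_n$, because every path in $Q_n$ from $0$ to $R_n$ meets $R_k$.

Let $x\in Q_n$ and $d:=\big|\|x\|_\infty-k\big|$. If $d\geq1$ and $x$ is queried, then one of its six neighbors in $\Sl_0$ is joined to $R_k$ by a $+$path in $Q_n$. This has probability at most $6\theta_{d-1}$. As $k$ varies, $d$ takes the value $0$ at most once and each of the values $1,\dots,n$ at most twice. Hence the sum of $\rho_x$ over the $n$ algorithms is at most $1+12\Theta_n\leq13\Theta_n$.

Now sum \eqref{eq:osss} over $k$. The covariances are all nonnegative by FKG, so \eqref{eq:deriv} yields $n\theta_n(1-\theta_n)\leq7\Theta_n\theta_n'$. Finally, $1-\theta_n\geq P_{L,h}(\sigma_0=-1)\geq q$ by \eqref{eq:fe}.
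\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Since $\T$ is self-matching, in every configuration $Q_n$ is crossed from left to right by a $+$path or from bottom to top by a $-$path (the Hex lemma). Each side of $Q_n$ has $2n+1$ vertices, and the two signs are symmetric at zero field. So $1\leq2(2n+1)\theta_n(0)$, and therefore $\theta_n(0)\geq1/(6n)$.

Fix $h\in(0,1]$. On $[0,h/2]$, Lemma~\ref{lem:diff} gives $(\log\theta_n)'\geq cn/\Theta_n(h/2)$. Since $\log\theta_n$ grows by at most $\log(6n)$ on this interval,
\[
\Theta_n(h/2)\geq\frac{chn}{2\log(6n)}.
\]
On $[h/2,h]$, the same lemma and the inequality $t\geq\log(1+t)$ give
\[
\sum_{k=1}^{n-1}\frac{\theta_k'}k\geq c\sum_{k=1}^{n-1}\frac{\theta_k}{\Theta_k}\geq c\sum_{k=1}^{n-1}\log\frac{\Theta_{k+1}}{\Theta_k}=c\log\Theta_n\geq c\log\frac{chn}{2\log(6n)}.
\]
Integrating over $[h/2,h]$ and then letting $L\to\infty$, we obtain
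\[
\sum_{k=1}^{n-1}\frac{P_h(A_k)}k\geq\frac{ch}2\log\frac{chn}{2\log(6n)}.
\]
Divide by $\log n$ and let $n\to\infty$. The right side tends to $ch/2=qh/14$. The events $A_k$ decrease to the event in the proposition, so the left side tends to its probability.
\end{proof}

\section{Proof of the main result}\label{sec:pf}

It remains to let the second layer play the part of the sprinkling.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N:=|B_{m+1}|$, $p:=(q/N)^N$ and $\delta:=\min\{h_0,p/12\}$. Sample $\sigma$ from $P_{-\delta}$. Independently of $\sigma$, mark each ordered pair $(x,y)$ with $x\in\Z^3$ and $y\in B_{m+1}(x)$ with probability $q/N$, independently of the other pairs. Define
\[
\xi:=\{x:(x,y)\text{ is marked for all }y\in B_{m+1}(x)\},\qquad
\zeta:=\{y:(x,y)\text{ is marked for some }x\}.
\]
Then $\xi$ is a Bernoulli set of density $p$, and $\zeta$ is a Bernoulli set of density at most $q$. By construction, $B_{m+1}(x)\subset\zeta$ for every $x\in\xi$.

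Define $\tau\in\{-1,+1\}^{\Sl_1}$ as follows: $\tau=\sigma$ on $\Sl_0$, and for $y\in\Sl_1\setminus\Sl_0$, $\tau_y=+1$ if and only if $y\in\zeta$. We make two observations.

\smallskip
\emph{(a) The restriction of $P_{-\delta}$ to $\Sl_1$ stochastically dominates the law of $\tau$.} The two laws agree on $\Sl_0$. Given the spins on $\Sl_0$, reveal those of $\Sl_1\setminus\Sl_0$ one at a time. Each is $+$ with conditional probability at least $q$ under $P_{-\delta}$, by \eqref{eq:fe}, and with conditional probability at most $q$ in $\tau$.

\smallskip
\emph{(b) If $\sigma^\xi$ has an infinite $+$path in $\Sl_0$, then $\tau$ has an infinite $+$path in $\Sl_1$.} Let $uv$ be an edge of the first path. If $\sigma_u=\sigma_v=+1$, then $\tau_u=\tau_v=+1$. Otherwise $u$ or $v$ lies in $B_m(x)$ for some $x\in\xi$. In that case both $u+e_3$ and $v+e_3$ lie in $B_{m+1}(x)\subset\zeta$, so both are $+$ in $\tau$. Thus each edge of the path has a copy, in one of the two layers, whose endpoints are $+$ in $\tau$. The copies of two consecutive edges either share a vertex or are joined by a vertical edge. So all the copies lie in one infinite $+$cluster of $\tau$, and this cluster contains an infinite path.

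\smallskip
For $i=0,1$, let $E_i$ be the increasing event that there is an infinite $+$path in $\Sl_i$, and let $\mathbb{P}$ be the joint law of $\sigma$ and the marks. Using in turn (a), (b), Proposition~\ref{prop:sprinkle} and Proposition~\ref{prop:plane}, we get
\[
P_{-\delta}(E_1)\geq\mathbb{P}(\tau\in E_1)\geq\mathbb{P}(\sigma^\xi\in E_0)\geq P_\delta(E_0)>0.
\]
Since $E_1$ is a tail event, $P_{-\delta}(E_1)=1$, and by monotonicity $P_h(E_1)=1$ for all $h\geq-\delta$. Flipping all spins shows that, for all $h\leq\delta$, $P_h$ almost surely there is an infinite $-$path in $\Sl_1$.

Finally, by the Burton--Keane theorem \cite{BK89} (see also \cite{HJ06}), a translation invariant measure with finite energy almost surely has at most one infinite cluster of each sign in $\T\times\Z$. The theorem follows with $h_c(\beta):=\delta$.
\end{proof}

\end{document}
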